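\documentclass[11pt]{article}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rset}{\mathcal{R}}

\title{\textbf{The Optimal Query Complexity of\\ Approximating Combinatorial Contracts}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many queries are needed to approximate an optimal linear
contract for an agent who chooses among the subsets of $n$ hidden actions.
For monotone subadditive rewards and arbitrary costs, Deng, Li, and Liu (2026)
obtained a $(1-\eps)$-approximation with $O(n\log(n+1)/\eps)$ best-response and
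value queries, and asked whether subadditivity can be dropped. We show that the
deterministic query complexity of their problem is
\[
 \Theta\!\left(\frac{\log(1+\eps 2^n)}{\eps}\right)
 \qquad\text{for all }\eps\in(0,1).
\]
This is $\Theta(n/\eps)$ for $\eps\geq2^{-n/2}$ and $\Theta(2^n)$ for
$\eps\leq2^{-n}$. The same algorithm handles arbitrary rewards with monotone
subadditive costs. For $\eps\leq1/2$, the lower bound holds for randomized
algorithms with supply and demand queries, already for additive rewards and
monotone supermodular costs. Both bounds follow from a characterization that
needs no structural hypothesis: for every reward function, the complexity
against arbitrary costs is proportional to the largest number of its values
that are separated by factors of $1-\eps$. This identifies exactly the reward
classes that admit a representation-independent FPTAS. Monotone rewards are not
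among them. Even when rewards and costs are both monotone and supermodular,
every finite approximation ratio requires $2^{\Omega(n)}$ best-response and
value queries.
\end{abstract}

\section{Introduction}

A principal who delegates a task usually sees its result but not the work
behind it. She can influence that work only by tying payment to the result.
Algorithmic contract theory asks how efficiently she can find a good payment
rule~\cite{DFT24}.

In the combinatorial-action model of D\"utting, Ezra, Feldman, and
Kesselheim~\cite{DEFK21}, the agent selects a set $S\subseteq[n]$ of actions.
The set produces expected reward $f(S)$ and costs the agent $c(S)$. Both
functions are nonnegative and vanish on the empty set. A linear contract gives
the agent a share $\alpha\in[0,1]$ of the reward. He then takes a
\emph{best response}
\[
 S_\alpha\in\arg\max_{S\subseteq[n]}\{\alpha f(S)-c(S)\},
\]
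and the principal is left with $(1-\alpha)f(S_\alpha)$. We write $\OPT$ for
the maximum of this quantity over $\alpha$.

The two set functions are too large to write down, so algorithms reach them
through value, best-response, supply, and demand queries. An FPTAS is
\emph{representation independent} if its number of queries is polynomial in
$n$ and $1/\eps$ alone, whatever the magnitude and precision of the numbers
involved.

Two such schemes are known. The first allows general monotone rewards and
requires additive~\cite{DEFK25} or monotone subadditive~\cite{DFGR26} costs;
its query bound is quadratic in $n$. The second, due to Deng, Li, and
Liu~\cite{DLL26}, allows arbitrary costs and requires monotone subadditive
rewards; it makes $O(n\log(n+1)/\eps)$ queries. In the other direction,
exponentially many supply or demand queries are needed for exact
optimization~\cite{DFGR26}, and exponentially many supply queries for relative
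error $\Theta(2^{-n})$~\cite{DLL26}. These lower bounds do not address
constant or inverse-polynomial accuracy. It was therefore unknown whether
either scheme is optimal. Deng, Li, and Liu also ask whether any
representation-independent approximation exists for arbitrary costs and
monotone rewards that are not subadditive.

We answer both questions. Define
\[
 B(n,\eps)=\frac{\log_2(1+\eps2^n)}{\eps}.
\]
This function decreases in $\eps$ and lies between $n$ and $(n+1)/\eps$ for
$\eps\in(0,1)$. It is $\Theta(n/\eps)$ when $\eps\geq2^{-n/2}$, and it is
$\Theta(2^n)$ when $\eps\leq2^{-n}$.

\begin{theorem}[Optimal query complexity]\label{thm:main}
Let $\eps\in(0,1)$. The following bounds hold with absolute constants, the
lower bounds for all $n$ above an absolute constant.
\begin{enumerate}
\item[(i)] If at least one of $f$ and $c$ is monotone and subadditive, a
deterministic algorithm finds a contract with principal utility at least
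$(1-\eps)\OPT$ using $O(B(n,\eps))$ best-response and value queries. Supply
queries can replace the best-response queries if $f$ is additive, and demand
queries can if $c$ is additive.
\item[(ii)] If $\eps\leq1/2$, every randomized $(1-\eps)$-approximation
algorithm needs $\Omega(B(n,\eps))$ queries, even with all four query types.
This holds for additive rewards with monotone supermodular costs, and also for
monotone submodular rewards with additive costs.
\item[(iii)] For every $\eps\in(0,1)$, a deterministic
$(1-\eps)$-approximation algorithm for monotone subadditive rewards and
arbitrary costs needs $\Omega(B(n,\eps))$ best-response and value queries.
\end{enumerate}
\end{theorem}

At ordinary accuracies, part~(i) saves a factor $\log n$ over~\cite{DLL26} and
a factor $n$ over the subadditive-cost scheme of~\cite{DEFK25,DFGR26}.
Part~(ii) shows that nothing more can be saved. Taking $\eps=2^{-n}$, it also
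sharpens the exact lower bounds of~\cite{DFGR26} to the optimal $\Omega(2^n)$.

Subadditivity enters our proof only through one count. For a finite set
$X\subseteq\mathbb R_{\geq0}$, call a sequence $0<x_1<\dots<x_m$ in $X$ an
\emph{$\eps$-chain} if $x_{j-1}\leq(1-\eps)x_j$ for $2\leq j\leq m$. Let
$N_\eps(X)$ be the maximum length of an $\eps$-chain. For a set function $g$,
let $N_\eps(g)$ be this number for the range of $g$. We call it the number of
\emph{scales} of $g$.

\begin{theorem}[Characterization by scales]\label{thm:scales}
Let $\eps\in(0,1/2]$.
\begin{enumerate}
\item[(i)] There is a deterministic algorithm that, on every instance $(f,c)$,
finds a $(1-\eps)$-approximate contract using at most
\[
 24\min\{N_\eps(f),\,N_\eps(c)+1\}+2
\]
best-response queries and twice as many value queries.
\item[(ii)] Fix any reward function $f$. A randomized algorithm that knows $f$
and finds a $(1-\eps)$-approximate contract for every cost function needs at
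least $N_\eps(f)/6-2$ queries, even with all four query types. Likewise, for
any fixed $c$ and unknown rewards, it needs at least $N_\eps(c)/6-2$ queries.
\end{enumerate}
\end{theorem}

Thus one algorithm, which is told nothing about $f$, is optimal up to constants
for each reward function separately. This locates the boundary sought
in~\cite{DLL26}.

\begin{corollary}[Beyond subadditivity]\label{cor:boundary}
A class of reward functions admits a representation-independent FPTAS against
arbitrary costs if and only if $N_{1/2}(f)$ is bounded by a polynomial in $n$
on the class. For monotone supermodular rewards and costs and
$2\leq\rho\leq2^{n-4}$, obtaining utility $\OPT/\rho$ requires
$\Omega(2^n/\rho)$ queries, even with randomization and all four query types.
\end{corollary}

The earlier schemes confine the optimal contract to a range and then search a
geometric grid in that range. We instead subdivide the contract space
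adaptively. The central lemma says that three best responses either settle an
interval of contracts or reveal a reward that is separated from the rewards at
both of its ends. The number of subdivisions is therefore at most the number of
scales. A volume-doubling argument then shows that a monotone subadditive
function has $O(B(n,\eps))$ scales.

The lower bound starts from an equal-revenue instance, as in~\cite{DFGR26}, but
perturbs it in the opposite direction. We make a hidden group of sets
\emph{worse} for the agent. This weakens his alternatives to the next set on
the response curve, which becomes cheaper to incentivize. An optimization query
can notice the change only if its original answer belongs to the hidden group,
so each query tests a single group.

Two further results complete the picture. A variant of the algorithm makes just
one cost-value query, as the algorithm of~\cite{DLL26} does, and remains
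optimal for $\eps\geq2^{-n}$. With best-response and value queries, monotone
rewards admit no representation-independent approximation to \emph{any} finite
factor.

Section~\ref{sec:related} discusses earlier work and Section~\ref{sec:model}
sets up the model. Sections~\ref{sec:algorithm} and~\ref{sec:lower} prove the
upper and lower bounds. Section~\ref{sec:beyond} states the two further
results, which are proved in the appendices, and Section~\ref{sec:conclusion}
lists what remains open.

\section{Related work}\label{sec:related}

The closest paper is that of Deng, Li, and Liu~\cite{DLL26}. For each of $n$
singleton rewards they search an interval of multiplicative width $n^2$. They
prove that this width is tight, so their logarithmic factor is inherent in that
certificate. Their method builds on the FPTAS of D\"utting, Ezra, Feldman, and
Kesselheim~\cite{DEFK25} for additive costs, which already improves to order
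$n\log n$ queries at fixed accuracy when rewards are subadditive. For general
monotone rewards and costs, an FPTAS whose query count depends on bit lengths
appears in~\cite{DEFK21}. Corollary~\ref{cor:boundary} shows that some such
dependence is unavoidable.

All breakpoints of the response curve can be enumerated with a number of
queries linear in their number~\cite{DDPP24,DFG24}, by the method of Eisner and
Severance~\cite{ES76}. Our algorithm is an approximate version of that method,
with scales in place of breakpoints. Other approximate versions, such as the
chord algorithm~\cite{DDY16}, approximate an optimal-value function or a Pareto
curve; see~\cite{NRTW25} for a survey. Our objective depends instead on the
slope of the optimal-value function. Discarding contracts that cannot beat a
known utility is a natural step, used also by Klimm, Lippke, and
Warode~\cite{KLW26} for continuous effort. Bounds on geometrically growing
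sequences of set-function values are familiar from analyses of the discrete
Newton method~\cite{Rad98,GGJ17}.

The equal-revenue instances behind our lower bound come from
D\"utting, Feldman, Gal-Tzur, and Rubinstein~\cite{DFGR26}, and earlier
from~\cite{DRT19} in the non-combinatorial model. The arguments
of~\cite{DFGR26,DLL26} improve one hidden set and simulate each supply or
demand query by $O(n^2)$ value queries. We need no simulation. The observation
that demand queries are poor at detecting \emph{lowered} values was used for
multi-agent contracts in~\cite{DEFK25}. Counting hidden instances along a
reference transcript is standard; see~\cite{EFMS26} for a recent use in
contract design.

\section{Model, objective, and oracle access}\label{sec:model}

An instance consists of $f,c:2^{[n]}\to\mathbb R_{\geq0}$ with
$f(\varnothing)=c(\varnothing)=0$. No other property is assumed unless stated.
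Dividing both functions by one constant changes no best response, so we do not
insist that rewards lie in $[0,1]$. The agent breaks ties toward larger reward.

\paragraph{Retained shares.}
We index contracts by the principal's share $\delta=1-\alpha$ and write
\[
 F(\delta)=f(S_{1-\delta}),\qquad
 \Pi(\delta)=\delta F(\delta),\qquad
 h(\delta)=\max_S\{(1-\delta)f(S)-c(S)\}.
\]
These are the induced reward, the principal's utility, and the agent's utility.
Thus $\OPT=\max_{\delta\in[0,1]}\Pi(\delta)$. The function $h$ is convex and
piecewise linear, and $-F(\delta)$ is a subgradient of $h$ at $\delta$. Hence
$F$ is nonincreasing and
\begin{equation}\label{eq:integral}
 h(x)-h(y)=\int_x^yF(\delta)\,d\delta\qquad(0\leq x\leq y\leq1).
\end{equation}
Let $\Rset=\{F(\delta):\delta\in[0,1]\}$ be the set of induced rewards. For
$\rho\geq1$, a \emph{$\rho$-approximation} is a contract with utility at least
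$\OPT/\rho$. As usual, ``$(1-\eps)$-approximation'' refers to
$\rho=1/(1-\eps)$.

\paragraph{Queries.}
As in~\cite{DLL26}, queries and answers are exact real numbers and we count
oracle calls. There are four types. A \emph{value query} returns $f(S)$ or
$c(S)$. A \emph{best-response query} returns $S_\alpha$. Given prices
$p\in\mathbb R_{\geq0}^n$, a \emph{supply query} returns a maximizer of
$\sum_{i\in S}p_i-c(S)$, with ties broken toward larger cost. A
\emph{demand query} returns a maximizer of $f(S)-\sum_{i\in S}p_i$, with ties
broken toward larger reward. Our algorithms tolerate any resolution of the
remaining ties. In lower bounds we resolve them by a fixed order on sets in
which $\varnothing$ comes first. A randomized algorithm must succeed with
probability at least $2/3$ on each instance, and we count its queries in the
worst case.

For $\alpha>0$, a best response is a supply query at $p_i=\alpha f(\{i\})$ if
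$f$ is additive, and a demand query at $p_i=c(\{i\})/\alpha$ if $c$ is
additive. The tie-breaking rules agree, because sets that are tied for the
agent satisfy $c(S)-c(T)=\alpha(f(S)-f(T))$. Our algorithms never query
$\alpha=0$.

To \emph{probe} $\delta$ is to query $S_{1-\delta}$, its reward, and its cost.
A probe determines $F(\delta)$, $\Pi(\delta)$, and $h(\delta)$.

\section{Scale-adaptive envelope search}\label{sec:algorithm}

We first bound the number of scales among the induced rewards. We then show
that a constant number of probes per scale is enough.

\subsection{From approximation to counting scales}

If $F(x)$ and $F(y)$ are within a factor $1-\eps$ for some $x<y$, monotonicity
of $F$ shows that $y$ is nearly as good as every share in $[x,y]$. Only
separated values of $\Rset$ therefore matter. Either set function limits how
many there can be.

\begin{lemma}\label{lem:responses}
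For every instance and every $\eps\in(0,1)$,
$N_\eps(\Rset)\leq\min\{N_\eps(f),\,N_\eps(c)+1\}$.
\end{lemma}

\begin{proof}
The first bound holds because $\Rset$ lies in the range of $f$. For the second,
let $S=S_\alpha$ and let $T$ satisfy $f(T)>f(S)>0$. The agent prefers $S$ to
$\varnothing$, so $\alpha\geq c(S)/f(S)$. He strictly prefers $S$ to $T$, since
a tie would favor $T$. Therefore
\[
 c(T)>c(S)+\alpha\bigl(f(T)-f(S)\bigr)\geq c(S)\,\frac{f(T)}{f(S)}.
\]
In particular $c(T)>0$ and $c(S)/c(T)<f(S)/f(T)$. Given responses whose rewards
form an $\eps$-chain, the costs of all but the first thus form an $\eps$-chain.
\end{proof}

\begin{lemma}[Scales of a subadditive function]\label{lem:count}
If $g:2^{[n]}\to\mathbb R_{\geq0}$ is monotone and subadditive, then
$N_\eps(g)\leq10B(n,\eps)$ for every $\eps\in(0,1)$.
\end{lemma}

\begin{proof}
Let $V(t)$ be the number of sets $S$ with $g(S)\leq t$. Suppose that $g(T)>2t$
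and $g(S)\leq t$. From $S\triangle T\subseteq S\cup T$ and
$T\subseteq S\cup(S\triangle T)$ we obtain
\[
 t<g(T)-g(S)\leq g(S\triangle T)\leq t+g(T).
\]
The map $S\mapsto S\triangle T$ is injective, so
\begin{equation}\label{eq:doubling}
 V\bigl(t+g(T)\bigr)\geq2V(t)\qquad\text{whenever }g(T)>2t.
\end{equation}

Let $x_1<\dots<x_m$ be an $\eps$-chain in the range of $g$, and let
$k=\lceil1/\eps\rceil\leq2/\eps$. If $m<k$, then
$m\leq\min\{1/\eps,2^n\}\leq B(n,\eps)$, because
$\log_2(1+t)\geq\min\{1,t\}$.

Now let $m\geq k$. Since $(1-\eps)^k<1/2$, we have $x_{j+k}>2x_j$ and
$x_j+x_{j+k}\leq x_{j+2k}$ whenever these terms exist. By~\eqref{eq:doubling},
$V(x_{j+2k})\geq2V(x_j)$. Also $V(x_k)\geq k$. With
$\ell=\lfloor(m-k)/(2k)\rfloor$, this gives $k2^\ell\leq2^n$, and hence
$2^\ell\leq\eps2^n$. It follows that
$\log_2(1+\eps2^n)\geq\max\{1,\ell\}$, and
\[
 m<k(2\ell+3)\leq\frac2\eps\cdot5\log_2(1+\eps2^n).\qedhere
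\]
\end{proof}

\subsection{The three-probe certificate}

Fix $q\in(0,1)$. Suppose that shares $x<y$ have been probed, that $b=F(x)$ and
$a=F(y)$, and that $a<qb$. Call a reward $r$ \emph{low} if $r\leq a/q$,
\emph{high} if $r\geq qb$, and \emph{intermediate} if it is neither.

An intermediate reward is a new scale. When the probes find none, we want to
conclude that $F$ behaves like a single step from $b$ down to $a$, and to
locate that step. We first discard the shares that cannot beat $y$ by setting
\begin{equation}\label{eq:s}
 s=\max\{x,\;ya/b\},\qquad\text{so that}\qquad ay\leq bs.
\end{equation}
Next let $z$ be the position of the step that has the same integral as $F$:
\begin{equation}\label{eq:z}
 b(z-s)+a(y-z)=h(s)-h(y)=\int_s^yF(\delta)\,d\delta.
\end{equation}
A probe at $s$ determines $z$, and $z\in[s,y]$ because $a\leq F\leq b$ there.
Finally, put
\begin{equation}\label{eq:uv}
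 u=\max\{s,\;qz\},\qquad v=\min\{y,\;z/q\}.
\end{equation}

\begin{lemma}[Three-probe certificate]\label{lem:three}
If none of $F(s)$, $F(u)$, $F(v)$ is intermediate, then
\[
 q^3\,\Pi(\delta)\leq\max\{\Pi(u),\Pi(y)\}\qquad\text{for all }\delta\in[x,y].
\]
\end{lemma}

\begin{proof}
If $x\leq\delta<s$, then $s=ya/b$ and $\Pi(\delta)\leq sb=\Pi(y)$. If
$\delta\leq y$ and $F(\delta)$ is low, then $\Pi(\delta)\leq ya/q=\Pi(y)/q$.
These two observations prove the lemma when $F(s)$ is low. Assume from now on
that $F(s)$ is high.

We claim that $F(u)$ is high. Otherwise $u=qz>s$ and $F(u)$ is low, so
\[
 \int_s^yF\leq b(u-s)+\frac aq(y-u).
\]
Subtracting~\eqref{eq:z}, with $z=u/q$, leaves $0\leq(1/q-1)(ay-bu)$. This is
impossible, as $bu>bs\geq ay$.

We also claim that $F$ is low throughout $(v,y]$. This is clear if $F(v)$ is
low. Otherwise $F(v)$ is high and $v\neq y$, so $z=qv$ and $F\geq qb$ on
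$[s,v]$. Then~\eqref{eq:z} and~\eqref{eq:s} give
\begin{align*}
 \int_v^y(F-a)
 &\leq b(qv-s)+a(y-qv)-qb(v-s)-a(y-v)\\
 &=(1-q)(av-bs)\leq0.
\end{align*}
The integrand is nonnegative and nonincreasing, so $F=a$ on $(v,y]$.

Only $\delta\in[s,v]$ remains. Since $v\leq z/q\leq u/q^2$ and
$b\leq F(u)/q$, such a share has $\Pi(\delta)\leq vb\leq\Pi(u)/q^3$.
\end{proof}

\subsection{The resulting FPTAS}

Algorithm~\ref{alg:main} applies the certificate recursively. It performs
$O(1)$ arithmetic operations and comparisons per probe.

\begin{algorithm}[H]
\caption{Scale-adaptive envelope search}\label{alg:main}
\begin{algorithmic}[1]
\Require Best-response and value oracles; accuracy $\eps\in(0,1)$.
\State Set $q\gets1-\eps/3$, and probe the shares $0$ and $q$.
\State Call $\textsc{Refine}(0,q)$.
\State \Return $\alpha=1-\delta$ for a probed $\delta$ that maximizes $\Pi(\delta)$.
\Statex
\Procedure{Refine}{$x,y$}
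  \State Set $b\gets F(x)$ and $a\gets F(y)$.
  \If{$a<qb$}
    \State Compute $s$ from~\eqref{eq:s} and probe it.
    \State Compute $z,u,v$ from~\eqref{eq:z} and~\eqref{eq:uv}, and probe $u$ and $v$.
    \If{$a/q<F(t)<qb$ for some $t\in\{s,u,v\}$}
      \State For one such $t$, call $\textsc{Refine}(x,t)$ and $\textsc{Refine}(t,y)$.
    \EndIf
  \EndIf
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{proposition}\label{prop:upper}
On every instance, Algorithm~\ref{alg:main} returns a $(1-\eps)$-approximate
contract after at most $6N_{\eps/3}(\Rset)+2$ probes.
\end{proposition}

\begin{proof}
If $F(0)=0$, the algorithm makes two probes. Suppose $F(0)>0$. A split of
$[x,y]$ at $t$ has $x<t<y$ and $F(t)>0$, and both new intervals $[x',y']$
satisfy $F(y')<qF(x')$. After $m$ splits, the rewards at $0$ and at the $m$
split points therefore form an $(\eps/3)$-chain. Hence
$m+1\leq N_{\eps/3}(\Rset)$. There are $2m+1$ calls of \textsc{Refine}, each
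with at most three probes, which proves the count.

Let $L$ be the utility of the returned contract. The intervals that are not
split cover $[0,q]$. On such an interval $[x,y]$, either $a\geq qb$, in which
case $\Pi\leq yb\leq\Pi(y)/q$, or Lemma~\ref{lem:three} applies. In both cases
$q^3\Pi\leq L$ on the interval. For $\delta>q$ we have
$\Pi(\delta)\leq F(q)=\Pi(q)/q$. Thus $L\geq q^3\OPT\geq(1-\eps)\OPT$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scales}(i) and Theorem~\ref{thm:main}(i)]
The convex function $(1-\eps/3)^4$ is at most $1-\eps$ at $\eps=0$ and at
$\eps=1/2$, and hence in between. For $\eps\leq1/2$, every fourth element of an
$(\eps/3)$-chain thus forms an $\eps$-chain, so
$N_{\eps/3}(\Rset)\leq4N_\eps(\Rset)$. Proposition~\ref{prop:upper} and
Lemma~\ref{lem:responses} now give Theorem~\ref{thm:scales}(i).

If $f$ or $c$ is monotone and subadditive, Lemmas~\ref{lem:responses}
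and~\ref{lem:count} give
\[
 N_{\eps/3}(\Rset)\leq10B(n,\eps/3)+1\leq30B(n,\eps)+1
\]
for all $\eps\in(0,1)$. Every probe has $\alpha\geq\eps/3>0$. In the additive
cases it can therefore be implemented by a supply or demand query, after
$n\leq B(n,\eps)$ value queries to singletons.
\end{proof}

\section{The matching lower bound}\label{sec:lower}

We now show that a constant fraction of the scales must be examined. Let $\Psi$
be the set of convex, strictly increasing, piecewise-linear functions
$\psi:\mathbb R_{\geq0}\to\mathbb R_{\geq0}$ with $\psi(0)=0$. A nonnegative
set function $g$ with $g(\varnothing)=0$ defines two families of instances:
\[
 \text{(R)}\quad f=g,\ \ c=\psi\circ g;
 \qquad\qquad
 \text{(C)}\quad c=g,\ \ f=\psi^{-1}\circ g
 \qquad(\psi\in\Psi).
\]
The reward is fixed in family~(R), and the cost is fixed in family~(C).

\subsection{Hiding a chord}

\begin{proposition}\label{prop:lower}
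Let $\rho>1$ and $\eta\in(0,1)$, and let $k$ be a positive integer with
\begin{equation}\label{eq:k}
 k>\rho\sum_{i=0}^{k-1}(1-\eta)^i.
\end{equation}
For either family, a randomized algorithm that finds a $\rho$-approximation on
all of its instances makes at least $\frac23\lfloor N_\eta(g)/k\rfloor-1$
queries, even if it knows $g$ and may use all four query types.
\end{proposition}

\begin{proof}
Let $x_1<\dots<x_m$ be a longest $\eta$-chain in the range of $g$, and put
$L=\lfloor m/k\rfloor$. We may assume $L\geq1$. By continuity there is
$q\in(1-\eta,1)$ with $k>\rho\sum_{i=0}^{k-1}q^i$.

\emph{The reference instance.}
We choose $\pi>0$ and points $(r_t,s_t)$, $0\leq t\leq m$, with $r_0=s_0=0$ and
$r_1>\pi$, such that for $1\leq t\leq m$,
\begin{equation}\label{eq:equal}
 r_{t-1}\leq qr_t,\qquad
 s_t-s_{t-1}=\Bigl(1-\frac{\pi}{r_t}\Bigr)(r_t-r_{t-1}).
\end{equation}
For family~(R), take $r_t=x_t$ and $\pi=x_1/2$, and let the equation define
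$s_t$. For family~(C), take $s_t=x_t$ and solve the equation successively for
$r_t>\max\{\pi,r_{t-1}\}$. A solution exists because the right side is
continuous in $r_t$, vanishes at this lower limit, and is unbounded. Summing
the equations gives $0\leq r_t-x_t\leq m\pi$. So $r_{t-1}\leq qr_t$ holds once
$\pi$ is small enough.

Let $\psi_0$ interpolate these points linearly and continue with slope $2$
beyond $r_m$. The slopes $1-\pi/r_t$ are positive and increasing, so
$\psi_0\in\Psi$. Let $I_0$ be the corresponding instance.

\emph{The hidden instances.}
For $1\leq j\leq L$, obtain $\psi_j\in\Psi$ from $\psi_0$ by replacing its
graph over $[r_{(j-1)k},r_{jk}]$ with the chord. Let $I_j$ be the corresponding
instance. Say that a set lies in \emph{window $j$} if its reward in $I_0$
belongs to $(r_{(j-1)k},r_{jk})$. The windows are disjoint. Since
$\psi_j\geq\psi_0$, passing from $I_0$ to $I_j$ only raises costs, in
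family~(R), or only lowers rewards, in family~(C). Sets outside window $j$ do
not change.

In $I_j$, all points $(f(S),c(S))$ lie on the graph of $\psi_j$, and each
vertex of this graph is attained by some set. Consequently $F(\delta)$ is the
reward at the right end of the last segment with slope at most $1-\delta$, or
zero if there is no such segment. If that segment is an original one ending at
$r_t$, then $\delta\leq\pi/r_t$ and $\Pi(\delta)\leq\pi$.

The chord has slope $1-\bar\delta$, where $\bar\delta$ is the average of the
numbers $\pi/r_t$, $(j-1)k<t\leq jk$, with weights $r_t-r_{t-1}$. In particular
$\bar\delta\leq\pi/r_{(j-1)k+1}$. So in $I_j$, utility above $\pi$ is possible
only for
\[
 \delta\in J_j=\bigl(\pi/r_{jk},\ \pi/r_{(j-1)k+1}\bigr].
\]
These intervals are pairwise disjoint.

To bound the optimum of $I_j$, list the $k$ ratios $r_{t-1}/r_t$,
$(j-1)k<t\leq jk$, in sorted order as $q\geq q_1\geq\dots\geq q_k\geq0$.
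Telescoping and Chebyshev's sum inequality give
\[
 1-\prod_{i=1}^kq_i
 =\sum_{i=1}^k(1-q_i)\,q_1\cdots q_{i-1}
 \leq\sum_{i=1}^k(1-q_i)q^{i-1}
 \leq\frac1k\sum_{i=1}^k(1-q_i)\sum_{i=0}^{k-1}q^i.
\]
Therefore
\[
 \OPT\geq\bar\delta\,r_{jk}
 =\pi\,\frac{\sum_i(1-q_i)}{1-\prod_iq_i}
 \geq\frac{\pi k}{\sum_{i=0}^{k-1}q^i}>\rho\pi.
\]
Every $\rho$-approximation for $I_j$ thus lies in $J_j$.

\emph{Each query tests one window.}
Define the \emph{witness} of a value query to be the queried set. The witness
of any other query is the set it returns on $I_0$. If the witness lies outside
window $j$, the query has the same answer on $I_0$ and $I_j$. For value queries
this is immediate. For the other types, the witness keeps its reward and cost,
and no competing set gains in the objective. A competitor that ties with the
witness in $I_j$ was therefore tied in $I_0$. Its reward has not risen and, for
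a supply query, its cost is unchanged, so it still loses the tie.

Consider an algorithm with at most $Q$ queries. Fix its random bits and run it
on $I_0$. The witnesses meet at most $Q$ windows, and the output lies in at most
one interval $J_j$. For every other $j$, the run on $I_j$ is identical and
fails. Averaging over the random bits gives $2L/3\leq Q+1$.
\end{proof}

The proof never uses linearity of the prices. It applies equally to queries
that put an arbitrary price on every set of actions.

\subsection{Consequences}

\begin{proof}[Proof of Theorem~\ref{thm:scales}(ii)]
Put $\theta=1-\eps\in[1/2,1)$. Condition~\eqref{eq:k} holds with $\eta=\eps$,
$\rho=1/\theta$, and $k=4$, because
\[
 4\theta-(1+\theta+\theta^2+\theta^3)=(1-\theta)(\theta^2+2\theta-1)>0.
\]
Proposition~\ref{prop:lower} gives the bound
$\frac23\lfloor N_\eps(g)/4\rfloor-1\geq N_\eps(g)/6-2$ for both families.
\end{proof}

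\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Take the additive function $\beta(S)=\sum_{i\in S}2^{i-1}$, whose range is
$\{0,\dots,2^n-1\}$. An increasing convex function of $\beta$ is monotone and
supermodular, and an increasing concave function of $\beta$ is monotone and
submodular. With $g=\beta$, families~(R) and~(C) therefore lie in the two
stated classes. By the preceding proof, it suffices to show
$N_\eps(\beta)=\Omega(B(n,\eps))$.

Let $x_1=1$ and
$x_{j+1}=\lceil x_j/(1-\eps)\rceil\leq(1+2\eps)x_j+1$. Induction gives
$1+2\eps x_j\leq(1+2\eps)^j\leq e^{2\eps j}$. Let $m\geq1$ be the last index
with $x_m<2^n$. Then $x_1,\dots,x_m$ is an $\eps$-chain in the range of
$\beta$, and $x_{m+1}\geq2^n$ implies
\[
 2m\geq m+1\geq\frac{\ln(1+\eps2^n)}{2\eps}.
\]
Hence $N_\eps(\beta)\geq B(n,\eps)/6$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:boundary}]
Every $\lceil1/\eps\rceil$th element of an $\eps$-chain forms a $\frac12$-chain,
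so $N_\eps(f)\leq\lceil1/\eps\rceil N_{1/2}(f)$. The equivalence now follows
from the two parts of Theorem~\ref{thm:scales}.

For the second claim, let $g(S)=2^{\beta(S)}-1$, for which $N_{1/2}(g)=2^n-1$.
In family~(R), both $f$ and $c$ are increasing convex functions of $\beta$, and
so are monotone and supermodular. Apply Proposition~\ref{prop:lower} with
$\eta=1/2$ and $k=\lceil2\rho\rceil$.
\end{proof}

The positive side of the corollary reaches well beyond subadditivity. For
example, let $f(S)=\sum_{T\subseteq S,\,1\leq|T|\leq d}v_T$ with $v_T\geq0$,
which models complementarities among at most $d$ actions. The range of $f$ lies
in that of an additive function on $O(n^d)$ elements. By Lemma~\ref{lem:count},
Algorithm~\ref{alg:main} makes $O(n^d/\eps)$ queries for any cost function.

\section{Beyond the FPTAS: cost queries and coarse approximation}\label{sec:beyond}

\subsection{A single cost query}

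Algorithm~\ref{alg:main} reads a cost at each probe, whereas the algorithm
of~\cite{DLL26} reads only one cost. The improved bound does not depend on this
extra information.

\begin{proposition}\label{prop:onecost}
Suppose that $f$ or $c$ is monotone and subadditive. For every $\eps\in(0,1)$,
a deterministic algorithm finds a $(1-\eps)$-approximate contract with one
cost-value query and $O(B(n,\eps)+1/\eps)$ best-response and reward-value
queries. If $f$ is additive, it can be implemented with that many supply
queries, $n$ reward-value queries, and one cost-value query.
\end{proposition}

This bound is always $O(n/\eps)$, and it is $O(B(n,\eps))$ for
$\eps\geq2^{-n}$. The algorithm sweeps through the shares in increasing order
and skips those that cannot improve on the best utility seen. The proof is in
Appendix~\ref{app:onecost}.

\subsection{Limits of coarse approximation}

Proposition~\ref{prop:lower} weakens as the ratio $\rho$ grows, which might
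suggest that a poor enough guarantee is always cheap. With best-response and
value queries it is not.

\begin{theorem}[Lower bounds for every finite ratio]\label{thm:coarse}
Let $n\geq6$, and let $\rho\geq1$ be any real number, possibly depending on
$n$. Consider $\rho$-approximation algorithms that use best-response and value
queries.
\begin{enumerate}
\item[(i)] For monotone subadditive rewards and monotone costs, a deterministic
algorithm needs at least $n$ queries.
\item[(ii)] For monotone supermodular rewards and monotone supermodular costs,
a randomized algorithm needs at least
$\bigl\lfloor\frac12\binom{n}{\lfloor n/2\rfloor}^{1/2}\bigr\rfloor
=\Omega(2^{n/2}/n^{1/4})$ queries.
\end{enumerate}
\end{theorem}

The construction in Appendix~\ref{app:coarse} hides the only profitable set
behind a sequence of decoys, each of which reveals one more digit of its scale.
Since $B(n,\eps)\leq2(n+1)$ for $\eps>1/2$, part~(i) together with
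Theorem~\ref{thm:main}(ii) proves Theorem~\ref{thm:main}(iii). Part~(ii) answers
the question of~\cite{DLL26} negatively for every approximation ratio.

\section{Conclusion and discussion}\label{sec:conclusion}

The number of queries needed to approximate a contract is governed by the
number of scales of the reward or cost function. Subadditivity helps because it
limits this number to $O(\log(1+\eps2^n)/\eps)$, and an additive function
already attains the limit. General monotone functions can have exponentially
many scales, and then no representation-independent scheme exists. The hard
instances for this last statement use numbers of exponential or greater bit
length, as they must in view of the FPTAS of~\cite{DEFK21}.

We have not determined every case with a growing approximation ratio $\rho$.
For subadditive rewards and $\rho\geq2$, the deterministic complexity with
best-response and value queries is $\Theta(n)$. If randomization or supply
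queries are allowed, Proposition~\ref{prop:lower} gives only a bound of order
$n/\rho$, which matches when $\rho$ is constant. We also do not know whether
Theorem~\ref{thm:coarse}(ii) survives supply and demand queries for ratios
beyond the range of Corollary~\ref{cor:boundary}. Finally, our algorithms
assume exact best responses, and we have not extended them to the approximate
oracle studied in~\cite{DLL26}.

\appendix

\section{Proof of the single-cost-query bound}\label{app:onecost}

\begin{proof}[Proof of Proposition~\ref{prop:onecost}]
Probe $\delta=0$ to obtain the optimal welfare $W=h(0)$. This is the only
cost-value query. Since $h(1)=0$, equation~\eqref{eq:integral} gives
$W=\int_0^1F$. Monotonicity of $F$ yields
$\Pi(\delta)\leq\int_0^\delta F\leq W$. Moreover, $F$ is constant on each of at
most $2^n$ intervals, and each contributes at most $\OPT$ to the integral. We
thus have the known comparison~\cite{DRT19}
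\[
 \OPT\leq W\leq2^n\OPT.
\]
If $W=0$, any contract is optimal. Assume $W>0$.

A \emph{sweep} takes $\eta\in(0,1/2]$ and a number $L_0$ with
$0<L_0<q^2\OPT$, where $q=1-\eta$. It starts from
$(\delta,r,L)=(0,F(0),L_0)$. While $r>0$ and $\delta<q$, it replaces this triple
by
\[
 \delta'=\min\Bigl\{q,\frac{L}{q^2r}\Bigr\},\qquad
 r'=F(\delta'),\qquad
 L'=\max\{L,\delta'r'\}.
\]
Throughout, $\delta r\leq L\leq\OPT$. Hence $\delta'>\delta$ and $r'\leq r$.

Every step except possibly the last has $\delta'=L/(q^2r)$. In such a step,
either $r'\leq qr$ or $L'\geq\delta'r'>L/q$. The values of $r$ at steps of the
first kind form an $\eta$-chain in $\Rset$. There are at most
$\ln(\OPT/L_0)/\eta$ steps of the second kind. The sweep therefore ends within
\[
 N_\eta(\Rset)+\frac{\ln(\OPT/L_0)}{\eta}+1
\]
steps.

On each interval $[\delta,\delta']$ we have $\Pi\leq\delta'r\leq L/q^2$. Beyond
the final share, either $F=0$, or that share is $q$ and
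$\Pi\leq F(q)\leq L/q$. The final value of $L$ is thus at least
$q^2\OPT>L_0$. In particular, it is the utility of a queried contract.

Run one sweep with $\eta=1/2$ and $L_0=W/2^{n+3}$. By
Lemmas~\ref{lem:responses} and~\ref{lem:count}, it takes $O(n)$ steps. It ends
with a value $L_1\in[\OPT/4,\OPT]$. Run a second sweep with $\eta=\eps/2$ and
$L_0=L_1/8$. It takes $O(B(n,\eps)+1/\eps)$ steps and finds utility at least
$(1-\eps/2)^2\OPT\geq(1-\eps)\OPT$.

All queried contracts have $\alpha>0$. For additive $f$, the $n$ singleton
rewards therefore determine both the supply prices and all required rewards.
\end{proof}

\section{Lower bounds for every finite ratio}\label{app:coarse}

Fix integers $m\geq2$ and $K\geq3$, and put $\tau=1/(4\rho)$ and $R=4\rho m$.
For digits $d_1,\dots,d_m\in\{1,\dots,K-1\}$, define
\[
 e_j=K^m-\sum_{i=1}^jd_iK^{m-i},\qquad
 r_j=R^{e_j},\qquad
 w_j=1+(m-j)\tau.
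\]
Then $e_1>\dots>e_m\geq1$, $e_m\geq e_j-K^{m-j}+1$, and $r_j\geq R\geq w_j$.

A \emph{ladder} is an instance with distinct nonempty sets $T_1,\dots,T_m$ such
that $f(T_j)=r_j$ and $c(T_j)=r_j-w_j$, while $c(S)=2f(S)$ for every other set.
At retained share $\delta$, the set $T_j$ gives the agent $w_j-\delta r_j$. The
response is always $\varnothing$ or one of the $T_j$. Define
\[
 D_j=\bigl(R^{-e_j-1},\ R^{-e_j+K^{m-j}-1}\bigr].
\]
This interval depends only on $d_1,\dots,d_j$. When $d_1,\dots,d_{j-1}$ are
fixed, different values of $d_j$ give disjoint intervals.

\begin{lemma}\label{lem:ladder}
In a ladder, the retained share of every $\rho$-approximation lies in $D_m$.
For each $j$, the response is $\varnothing$ if $\delta$ lies above $D_j$, and it
is the agent's favorite among $T_1,\dots,T_j$ if $\delta$ lies below $D_j$.
\end{lemma}

\begin{proof}
If $T_i$ with $i<m$ is the response, comparison with $T_{i+1}$ gives
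$\delta(r_i-r_{i+1})\leq\tau$. As $r_{i+1}\leq r_i/2$, this implies
$\delta r_i\leq1/(2\rho)$. If $T_m$ is the response, comparison with
$\varnothing$ gives $\delta r_m\leq1$. At $\delta=1/r_m$, no $T_i$ with $i<m$
can be the response, and $T_m$ wins its tie with $\varnothing$. Hence $\OPT=1$.
A $\rho$-approximation must induce $T_m$ and satisfy
$1/R<1/\rho\leq\delta r_m\leq1$, which places $\delta$ in $D_m$.

If $\delta$ lies above $D_j$, then $\delta>1/r_m$, so by the preceding bounds no
$T_i$ is the response. If $\delta$ lies below $D_j$, then
$\delta r_j\leq1/R<\tau$. The agent's utility from $T_j$ then exceeds
$w_j-\tau$, which is positive and at least $w_i$ for all $i>j$. So $T_j$ beats
$\varnothing$ and all later sets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coarse}, part~(i)]
Take $m=n$ and $K=3$. Let $T_j=\{i_j\}$ for an ordering $i_1,\dots,i_n$ of the
actions, and let $f(S)=\max\{r_j:i_j\in S\}$ for nonempty $S$. Then $f$ is
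monotone and subadditive, and the ladder cost is monotone.

An adversary fixes $d_j$ and $i_j$ when the $j$th query arrives. For a
best-response query at $\delta$, it chooses $d_j$ so that $\delta\notin D_j$.
By Lemma~\ref{lem:ladder}, the answer does not depend on later choices. For a
value query at a nonempty set $S$ that avoids $i_1,\dots,i_{j-1}$, it chooses
$i_j\in S$. After any value query, $f(S)$ and $c(S)$ are then determined by the
choices made so far. All other choices are arbitrary.

If the algorithm stops after fewer than $n$ queries, the adversary completes the
instance and chooses $d_n$ so that $D_n$ misses the output. The output is then
not a $\rho$-approximation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coarse}, part~(ii)]
Let $\ell=\lfloor n/2\rfloor$, $H=\binom n\ell\geq20$,
$m=\lfloor\sqrt H/2\rfloor\geq2$, and $K=4m+1$. Choose the digits independently
and uniformly. Independently of them, let $T_1,\dots,T_m$ be a uniformly random
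sequence of distinct sets of size $\ell$. Give every other set of size at most
$\ell$ reward zero, and let $f(S)=2^{|S|-\ell}R^{K^m}$ for $|S|>\ell$. Use the
ladder costs.

Both functions are monotone. To check supermodularity, let $g\in\{f,c\}$ and
take distinct $i,i'\notin S$. If $|S|+2\leq\ell$, then $g(S\cup\{i\})$ and
$g(S\cup\{i'\})$ are zero. Otherwise each is at most half of
$g(S\cup\{i,i'\})$. In both cases,
$g(S\cup\{i,i'\})+g(S)\geq g(S\cup\{i\})+g(S\cup\{i'\})$.

Fix the random bits of an algorithm, and suppose without loss of generality
that it makes exactly $m-1$ queries. Consider an idealized run in which the
$j$th query is answered from $(d_i,T_i)_{i\leq j}$ alone. A best-response query
receives $\varnothing$ if its share lies above $D_j$, and otherwise the agent's
favorite among $T_1,\dots,T_j$. A value query at a set of size $\ell$ other than
$T_1,\dots,T_j$ receives zero. All other value queries are answered truthfully.

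In this run, the $j$th query is determined by $(d_i,T_i)_{i<j}$. By
Lemma~\ref{lem:ladder}, its answer can be false in only two ways. It may be a
best-response query with share in $D_j$, which has probability at most
$1/(K-1)$. Or it may be a value query at one of $T_{j+1},\dots,T_m$, which has
probability at most $m/(H-m)$. The output is determined by
$(d_i,T_i)_{i<m}$, so it lies in $D_m$ with probability at most $1/(K-1)$.

If none of these events occurs, the true run coincides with the idealized one
and fails. The success probability is therefore at most
\[
 \frac{m}{K-1}+\frac{m^2}{H-m}\leq\frac14+\frac13<\frac23.
\]
Averaging over the random bits shows that the algorithm succeeds with
probability less than $2/3$ on some instance.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{DDY16}
C.~Daskalakis, I.~Diakonikolas, and M.~Yannakakis.
How good is the Chord algorithm?
\emph{SIAM Journal on Computing}, 2016. arXiv:1309.7084.

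\bibitem{DLL26}
X.~Deng, H.~Li, and C.~Liu.
Approximating combinatorial contracts with arbitrary costs.
arXiv:2609.35803, 2026.

\bibitem{DDPP24}
R.~Deo-Campo Vuong, S.~Dughmi, N.~Patel, and A.~Prasad.
On supermodular contracts and dense subgraphs.
In \emph{SODA}, 2024.

\bibitem{DEFK21}
P.~D\"utting, T.~Ezra, M.~Feldman, and T.~Kesselheim.
Combinatorial contracts.
In \emph{FOCS}, 2021. arXiv:2109.14260.

\bibitem{DEFK25}
P.~D\"utting, T.~Ezra, M.~Feldman, and T.~Kesselheim.
Multi-agent combinatorial contracts.
In \emph{SODA}, 2025. arXiv:2405.08260.

\bibitem{DFG24}
P.~D\"utting, M.~Feldman, and Y.~Gal-Tzur.
Combinatorial contracts beyond gross substitutes.
In \emph{SODA}, 2024.

\bibitem{DFGR26}
P.~D\"utting, M.~Feldman, Y.~Gal-Tzur, and A.~Rubinstein.
When contracts get complex: Information-theoretic barriers.
In \emph{SODA}, 2026. arXiv:2403.09794.

\bibitem{DFT24}
P.~D\"utting, M.~Feldman, and I.~Talgam-Cohen.
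Algorithmic contract theory: A survey.
\emph{Foundations and Trends in Theoretical Computer Science}, 2024.

\bibitem{DRT19}
P.~D\"utting, T.~Roughgarden, and I.~Talgam-Cohen.
Simple versus optimal contracts.
In \emph{EC}, 2019.

\bibitem{ES76}
M.~J.~Eisner and D.~G.~Severance.
Mathematical techniques for efficient record segmentation in large shared
databases.
\emph{Journal of the ACM}, 1976.

\bibitem{EFMS26}
T.~Ezra, M.~Feldman, M.~Molina, and M.~Schlesinger.
Sources of complexity in multi-agent combinatorial contracts.
arXiv:2611.41397, 2026.

\bibitem{GGJ17}
M.~X.~Goemans, S.~Gupta, and P.~Jaillet.
Discrete Newton's algorithm for parametric submodular function minimization.
In \emph{IPCO}, 2017.

\bibitem{KLW26}
M.~Klimm, P.~Lippke, and P.~Warode.
The complexity of continuous contract design over polymatroids.
arXiv:2611.04934, 2026.

\bibitem{NRTW25}
L.~Nemesch, S.~Ruzika, C.~Thielen, and A.~Wittmann.
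A survey of exact and approximation algorithms for linear-parametric
optimization problems.
arXiv:2501.11544, 2025.

\bibitem{Rad98}
T.~Radzik.
Fractional combinatorial optimization.
In \emph{Handbook of Combinatorial Optimization}. Kluwer, 1998.

\end{thebibliography}

\end{document}
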